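\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{On a theorem of Erd\H{o}s and Fuchs for arbitrary linear forms}
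\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_{\mA}(n)$ count the solutions of $k_1a_1+\dots+k_da_d=n$ in a set $\mA$ of non-negative integers. Erd\H{o}s and Fuchs showed that for the form $a_1+a_2$ this function cannot approach a positive constant in mean square. We determine all forms with positive integer coefficients for which the same is true. Unless the coefficients are distinct powers of one integer, including $1$, whose exponents tile $\ZZ$, we have $\sum_{n\le N}(r_{\mA}(n)-c)^2\gg N$ for each $c>0$ and all large $N$, uniformly in $\mA$. For the remaining forms $r_{\mA}$ can be eventually constant. The answer to a question of S\'ark\"ozy and S\'os is a special case.
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and positive integers $k_1\le\dots\le k_d$. With a set $\mA\subseteq\NN_0$ we associate the representation function
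\begin{equation*}
r_{\mA}(n)=\#\big\{(a_1,\dots,a_d)\in\mA^d : k_1a_1+\dots+k_da_d=n\big\}.
\end{equation*}
How close can it be to a constant $c>0$? For the coefficients $(1,1)$, Erd\H{o}s and Fuchs~\cite{EF} gave two answers. The sum $\sum_{n\le N}(r_{\mA}(n)-c)$ is not $o(N^{1/4}(\log N)^{-1/2})$, and the sum $\sum_{n\le N}(r_{\mA}(n)-c)^2$ is not $o(N)$. Both statements fail for $(1,k)$ with $k\ge2$, where Moser~\cite{Moser} found a set that represents every $n\ge 0$ exactly once.

For general coefficients, most work has concerned the question of S\'ark\"ozy and S\'os~\cite[Problem 7.1]{SS}: when does some infinite set make $r_{\mA}$ eventually constant? Cilleruelo and Ru\'e~\cite{CR} proved that Moser's are the only such forms with $d=2$. Li and Ma~\cite{LM} excluded the forms in which some prime power divides the smallest coefficient but no larger one. Ru\'e and Spiegel~\cite{RS} excluded those whose coefficients are non-empty products of distinct members of a fixed set of pairwise coprime integers greater than $1$. They conjectured that only $(1,k,\dots,k^{d-1})$ is possible. Kiss and S\'andor~\cite{KS} classified the forms admitting $r_{\mA}(n)=1$ for all $n\ge0$, and their list contains further examples such as $(1,k,k^4,k^5)$.

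Much less is known about approximate constancy. Ru\'e~\cite{Rue} extended the first Erd\H{o}s--Fuchs theorem, with error $O(N^{1/4-\eps})$, to forms in which the multiplicities of the coefficients have a common factor. There the generating function of $r_{\mA}$ is a perfect power, as in the classical proof. We know of no result of this type for a form with distinct coprime coefficients, even $(2,3)$.

Here we settle the mean square problem for every form. A finite set $J\subset\ZZ$ \emph{tiles} $\ZZ$ if $\ZZ$ is a disjoint union of translates of $J$. We say that a tuple is of \emph{tiling type} if it equals $(k^{j_1},\dots,k^{j_d})$, where $k\ge2$ is an integer, $0=j_1<\dots<j_d$, and $\{j_1,\dots,j_d\}$ tiles $\ZZ$.

\begin{theorem}\label{thm:main}
If $(k_1,\dots,k_d)$ is not of tiling type, then for every $c>0$ there are $\delta>0$ and $N_0$ such that
\begin{equation}\label{eq:main}
\sum_{n\le N}\big(r_{\mA}(n)-c\big)^2\ge\delta N\qquad\text{for all }\mA\subseteq\NN_0\text{ and all }N\ge N_0.
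\end{equation}
If $(k_1,\dots,k_d)$ is of tiling type, then there is an infinite set $\mA$ for which $r_{\mA}$ is eventually equal to a positive constant.
\end{theorem}

The order $N$ in \eqref{eq:main} is clearly best possible. In particular, the forms that S\'ark\"ozy and S\'os asked for are exactly those of tiling type. The cases $(1,1,2)$, $(1,2,6)$ and $(1,2,8)$, left open in~\cite{RS}, all satisfy \eqref{eq:main}, whereas $(1,2,32)$ is of tiling type.

The summands may also come from different sets. Versions of the first Erd\H{o}s--Fuchs theorem for two sequences, such as those of S\'ark\"ozy~\cite{Sarkozy} and of Dai and Pan~\cite{DP}, assume that corresponding terms differ by at most a fractional power of their size. In mean square, asymptotic equality is enough.

\begin{theorem}\label{thm:several}
Suppose that $(1,k_2/k_1,\dots,k_d/k_1)$ is not of tiling type. For $1\le i\le d$ let $\mA_i=\{a_{i,1}<a_{i,2}<\cdots\}\subseteq\NN_0$ satisfy $a_{i,m}/a_{1,m}\to1$ as $m\to\infty$. Let $r(n)$ count the solutions of $k_1a_1+\dots+k_da_d=n$ with $a_i\in\mA_i$. Then every periodic function $g:\ZZ\to\RR$ that is not identically zero satisfies
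\begin{equation*}
\liminf_{N\to\infty}\frac1N\sum_{n\le N}\big(r(n)-g(n)\big)^2>0.
\end{equation*}
\end{theorem}

The proof ends with a multivariate recurrence for exponents of cyclotomic factors, an idea that comes from~\cite{CR,LM,RS}. Those papers obtain their relations from an exact identity of generating functions, which we do not have. Instead we rescale the sets and pass to a limit, obtaining a convolution factorization of Lebesgue measure on $[0,\infty)$. Such a factorization exists for every form, as the density $x^{1/d-1}$ shows. The first new point is that in our limit almost every real number has only finitely many representations (Section~\ref{sec:limit}). The second is that this forces the limiting measure to have gaps, and that cutting it at these gaps produces exponential polynomials (Section~\ref{sec:reg}). Their zeros give the recurrence (Section~\ref{sec:rec}), which we solve in Section~\ref{sec:proof}.

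\section{Preliminaries}\label{sec:prel}

\paragraph{Laplace transforms.}
We write $s=\sigma+\ii t$ and $\HH=\{s:\sigma>0\}$. Unless stated otherwise, measures are positive, locally finite and supported in $[0,\infty)$. The Laplace transform of $\mu$ is $F(s)=\int e^{-sy}\,d\mu(y)$. We will use the following standard fact: a measurable function on $[0,\infty)$ of polynomial growth whose Laplace transform is $O(e^{-x_0\sigma})$ as $\sigma\to+\infty$ vanishes almost everywhere on $(0,x_0)$.

The next definition describes the first summand when every real $x\ge0$ has exactly $c$ representations.

\begin{definition}
Let $c\in\NN$. A measure $\mu$ is a \emph{factor of multiplicity $c$} if there are a measure $\nu$ and Borel functions $W_1,\dots,W_c$ with $0\le W_\ell(x)\le x$ such that
\begin{equation}\label{eq:factor}
\iint\Psi(y,y+z)\,d\mu(y)\,d\nu(z)=\int_0^\infty\sum_{\ell=1}^c\Psi\big(W_\ell(x),x\big)\,dx
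\end{equation}
for all Borel functions $\Psi\ge0$.
\end{definition}

By a change of variables, the image of a factor under a dilation is again a factor. The convolution $\mu*\nu$ is $c$ times Lebesgue measure on $[0,\infty)$. Hence the Laplace transforms of $\mu$ and $\nu$ converge in $\HH$ and have product $c/s$. In particular, $F$ has no zeros in $\HH$.

\paragraph{Exponential polynomials.}
Let $\mR$ be the ring of finite sums $\sum_ja_je^{-x_js}$ with $a_j\in\QQ$ and $x_j\in\RR$. The \emph{width} of a non-zero element is the difference between the largest and the smallest $x_j$ occurring in it. Widths add under multiplication, and the units are the elements of width $0$.

The ring $\mR$ is the union of the group rings $\QQ[\Gamma]$ over the finitely generated subgroups $\Gamma\subset\RR$. These are Laurent polynomial rings, so they have unique factorization. For $\Gamma\subseteq\Gamma'$ the extension $\QQ[\Gamma]\subseteq\QQ[\Gamma']$ is free and therefore preserves greatest common divisors. So greatest common divisors exist in $\mR$.

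An exponential polynomial $1+\sum_ja_je^{-x_js}$ with complex coefficients and positive $x_j$ is \emph{simple} if the $x_j$ are commensurable. It is \emph{irreducible} if it is not a product of two non-constant functions of the same shape. Ritt's theorem~\cite{Ritt}, see also~\cite{EvdP}, states that every non-constant function of this shape factors uniquely into finitely many irreducible and simple ones, where exponents of different simple factors are incommensurable.

\begin{lemma}\label{lem:ritt}
For every non-zero $P\in\mR$ there is $\eta>0$ such that each divisor of $P$ in $\mR$ of width less than $\eta$ is a unit times a finite product $\prod_{q>0}(1-e^{-s/q})^{\beta(q)}$ with $\beta(q)\in\ZZ$.
\end{lemma}

\begin{proof}
Multiply $P$ and its divisor $R$ by units so that Ritt's theorem applies. By uniqueness, their simple factors are fixed when an automorphism of $\CC$ acts on the coefficients, so these factors lie in $\mR$. Also by uniqueness, each irreducible factor of $R$ is one of $P$, and each simple factor of $R$ divides one of $P$. For small $\eta$, therefore, $R$ has no irreducible factor.

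Consider a simple factor of $P$ and write it as $Q(e^{-as})$ with $Q\in\QQ[z]$ and $a>0$. A simple factor of $R$ dividing it has the form $Q_1(e^{-as/n})$, where $Q_1\in\QQ[z]$ divides $Q(z^n)$ and $\deg Q_1<\eta n/a$. Let $\zeta$ be a root of $Q_1$, so that $\alpha=\zeta^n$ is a root of $Q$. The norm of $\zeta$ from $\QQ(\zeta)$ to $\QQ(\alpha)$ is a root of unity times $\zeta^m$, with $1\le m\le\deg Q_1$. Its logarithmic Weil height is $m/n<\eta/a$ times that of $\alpha$.

There are finitely many choices of $\alpha$, and by Northcott's theorem the positive heights in $\QQ(\alpha)$ are bounded away from $0$. If $\eta$ is small enough, $\alpha$ must thus have height $0$, and $\zeta$ is a root of unity by Kronecker's theorem. So $Q_1$ is a constant times a product of cyclotomic polynomials, and each of these is, up to sign, a product of integer powers of binomials $1-z^j$.
\end{proof}

We also need two elementary inequalities.

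\begin{lemma}\label{lem:product}
Let $D\subset\CC$ be an open disc, $z,z'\in D$ and $\eta>0$. There is a constant $C$ such that all bounded holomorphic functions $u,v$ on $D$ satisfy
\begin{equation*}
|u(z)v(z')|^2\le\eta\,\|u\|^2\|v\|^2+C\|uv\|^2,
\end{equation*}
where $\|\cdot\|$ is the norm of $L^2(D)$.
\end{lemma}

\begin{proof}
Otherwise there are $u_n,v_n$ of norm $1$ with $|u_n(z)v_n(z')|^2>\eta+n\|u_nv_n\|^2$. By Montel's theorem we may assume that they converge locally uniformly to $u$ and $v$. Then $u(z)v(z')\ne0$ and $uv=0$, which is impossible for holomorphic functions on a disc.
\end{proof}

\begin{lemma}\label{lem:powersums}
Let $X>0$, let $w,w'\in[0,X]^c$ and let $\phi:[0,X]\to\CC$ be smooth. Then
\begin{equation*}
\Big|\sum_{\ell=1}^c\big(\phi(w_\ell)-\phi(w'_\ell)\big)\Big|\ll_c\Big(\max_{1\le n<2c}X^n\|\phi^{(n)}\|_\infty\Big)\sum_{j=1}^cX^{-j}\Big|\sum_{\ell=1}^c\big(w_\ell^j-(w'_\ell)^j\big)\Big|.
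\end{equation*}
\end{lemma}

\begin{proof}
By scaling we may take $X=1$. Replace $\phi$ by its Hermite interpolation polynomial at the $2c$ points $w_\ell,w'_\ell$. This has degree less than $2c$. By the divided difference formula, its non-constant coefficients are $O_c(\max_{1\le n<2c}\|\phi^{(n)}\|_\infty)$. Finally, every power sum in $c$ variables is a polynomial in the first $c$ power sums, and polynomials are Lipschitz on bounded sets.
\end{proof}

\section{The scaling limit}\label{sec:limit}

Let $g:\ZZ\to\NN_0$ have period $L$, and suppose that $c=g(1)+\dots+g(L)$ is positive. Put $\gamma=c/L$. For Theorem~\ref{thm:main} only $L=1$ is needed.

\begin{proposition}\label{prop:limit}
Let $N$ tend to infinity along a sequence of integers, and let $\mB_1,\dots,\mB_d\subset\NN_0$ be finite sets depending on $N$. Let $r_N(n)$ count the solutions of $k_1a_1+\dots+k_da_d=n$ with $a_i\in\mB_i$, and put $F_{i,N}(s)=N^{-1/d}\sum_{a\in\mB_i}e^{-sa/N}$. Assume that for all fixed $\sigma,\eta>0$ and all $i,j$,
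\begin{gather}
\frac1N\sum_{n\ge0}\big(r_N(n)-g(n)\big)^2e^{-\sigma n/N}=o(1),\label{eq:hypa}\\
F_{i,N}\big((1+\eta)\sigma\big)\le F_{j,N}(\sigma)+o(1).\label{eq:hypb}
\end{gather}
Then there is a factor $\mu$ of multiplicity $c$ whose Laplace transform satisfies
\begin{equation}\label{eq:functional}
F(k_1s)\cdots F(k_ds)=\gamma/s\qquad(s\in\HH).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:hypa} and the Cauchy--Schwarz inequality, $\prod_jF_{j,N}(k_j\sigma)\to\gamma/\sigma$. Together with \eqref{eq:hypb} and monotonicity this gives $F_{i,N}(2k_d\sigma)\le(\gamma/\sigma)^{1/d}+o(1)$. By Helly's theorem we may pass to a subsequence along which each $F_{i,N}$ converges, locally uniformly in $\HH$, to the Laplace transform of a measure. By \eqref{eq:hypb} these measures coincide. Call the common limit $\mu$; it satisfies \eqref{eq:functional}.

To show that $\mu$ is a factor, put
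\begin{equation*}
U_N(s)=F_{1,N}(k_1s),\qquad V_N(s)=\sum_{j=0}^{L-1}e^{-js/N}\prod_{i=2}^dF_{i,N}(k_is).
\end{equation*}
These converge to the Laplace transforms $U$ and $V$ of a dilate $\mu_1$ of $\mu$ and of some measure $\nu$. Let $\kappa_{N,n}$ be the measure with a unit mass at $k_1a_1/N$ for each solution of $n=j+\sum_ik_ia_i$ with $0\le j<L$ and $a_i\in\mB_i$. Its total mass is $\tilde r_N(n)=\sum_{j=0}^{L-1}r_N(n-j)$, so \eqref{eq:hypa} gives
\begin{equation}\label{eq:tilde}
\frac1N\sum_{n\ge0}\big(\tilde r_N(n)-c\big)^2e^{-\sigma n/N}=o(1).
\end{equation}
For $z,z'\in\HH$ let $\rho_{z,z'}(n)=\int e^{-zy-z'(n/N-y)}\,d\kappa_{N,n}(y)$. Then
\begin{equation*}
U_N(z+\ii t)V_N(z'+\ii t)=\frac1N\sum_{n\ge0}\rho_{z,z'}(n)e^{-\ii tn/N}.
\end{equation*}
If $z$ and $z'$ have real parts at least $\sigma$, then $|\rho_{z,z'}(n)|\le\tilde r_N(n)e^{-\sigma n/N}$. Parseval's identity and \eqref{eq:tilde} therefore give
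\begin{equation}\label{eq:parseval}
\frac1{2\pi}\int_{-\pi N}^{\pi N}|U_N(z+\ii t)V_N(z'+\ii t)|^2\,dt=\frac1N\sum_{n\ge0}|\rho_{z,z'}(n)|^2=O(1),
\end{equation}
uniformly for $z,z'$ in compact subsets of $\HH$.

We know more when $z=z'$. By \eqref{eq:tilde}, the function $(U_NV_N)(z+\ii t)$ is within $o(1)$ in $L^2(-\pi N,\pi N)$ of $cN^{-1}(1-e^{-(z+\ii t)/N})^{-1}$, which is $O(1/|t|)$. Hence
\begin{equation}\label{eq:diagonal}
\int_{T\le|t|\le\pi N}|(U_NV_N)(z+\ii t)|^2\,dt=O(1/T)+o(1),
\end{equation}
again uniformly on compact sets.

Now fix real $z,z'>0$ and a disc $D$ containing both, with closure in $\HH$. Apply Lemma~\ref{lem:product} to $U_N(\cdot+\ii t)$ and $V_N(\cdot+\ii t)$ and integrate over $T\le|t|\le\pi N$. By \eqref{eq:parseval} the first term contributes $O_D(\eta)$, and the second is controlled by \eqref{eq:diagonal}. As $\eta$ is arbitrary,
\begin{equation}\label{eq:tails}
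\lim_{T\to\infty}\limsup_{N\to\infty}\int_{T\le|t|\le\pi N}|U_N(z+\ii t)V_N(z'+\ii t)|^2\,dt=0.
\end{equation}
The Fourier transforms of the step functions $x\mapsto\rho_{z,z'}(\lfloor Nx\rfloor)$ converge locally uniformly to $U(z+\ii t)V(z'+\ii t)$. By \eqref{eq:parseval} and \eqref{eq:tails}, their $L^2$ norms converge to the norm of this limit. So the step functions converge in $L^2$, and their limit is the density of $(e^{-zy}\mu_1)*(e^{-z'y}\nu)$.

Take $z'=1$ and $z=1+m$, and pass to a subsequence along which the convergence holds almost everywhere for all $m\in\NN_0$. For $m=0$ the limit is $ce^{-x}$. Thus for almost every $x>0$ the measure $\kappa_{N,\lfloor Nx\rfloor}$ eventually consists of exactly $c$ unit masses in $[0,x]$. Its integrals against all the functions $e^{-my}$ converge, so the positions of these masses, in increasing order, converge to limits $W_1(x),\dots,W_c(x)$. We obtain \eqref{eq:factor} for $\mu_1$ and $\nu$ whenever $\Psi(y,x)=e^{-my-x}\mathbf 1_E(x)$ with $E$ Borel. These functions determine the measures on both sides. Hence $\mu_1$ is a factor, and so is $\mu$.
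\end{proof}

\section{Regularity of the limit}\label{sec:reg}

In this section and the next, $\mu$ is a factor of multiplicity $c$ satisfying \eqref{eq:functional}. For a function $\phi$ put
\begin{equation*}
S_\phi(x)=\sum_{\ell=1}^c\phi\big(W_\ell(x)\big),\qquad F_\phi(s)=\int\phi(y)e^{-sy}\,d\mu(y),
\end{equation*}
with $S_\phi(x)=0$ for $x<0$. We write $S_j$ when $\phi(y)=y^j$. By \eqref{eq:factor},
\begin{equation}\label{eq:transform}
\int_0^\infty S_\phi(x)e^{-sx}\,dx=\frac cs\cdot\frac{F_\phi(s)}{F(s)}
\end{equation}
whenever $s\in\HH$ and $F_\phi(s)$ converges absolutely. Let $\Delta_hu(x)=u(x)-u(x-h)$. Our main estimate says that the power sums $S_j$ have bounded quadratic variation in the mean.

\begin{proposition}\label{prop:variation}
For $1\le j\le c$ and all $X,h>0$ we have
\begin{equation*}
\frac1h\int_0^X|\Delta_hS_j(x)|^2\,dx\ll_cX^{2j}.
\end{equation*}
\end{proposition}

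\begin{proof}
Fix $h$; all implied constants depend only on $c$. By Plancherel's theorem and \eqref{eq:transform},
\begin{equation*}
I_\sigma(\phi):=\frac1h\int_0^\infty|\Delta_hS_\phi(x)|^2e^{-2\sigma x}\,dx=c^2\int_\RR\Big|\frac{F_\phi(s)}{F(s)}\Big|^2d\tau_\sigma(t),\qquad d\tau_\sigma(t)=\frac{|1-e^{-hs}|^2}{2\pi h|s|^2}\,dt.
\end{equation*}
The total mass of $\tau_\sigma$ is $h^{-1}\int_0^he^{-2\sigma x}dx\le1$. Define
\begin{equation*}
M(s)=\max_{|\xi|\le\sigma/4}\Big|\frac{F(s+\xi)}{F(s)}\Big|\ge1,\qquad E(\sigma)=1+\int_\RR M(s)^2\,d\tau_\sigma(t).
\end{equation*}

Since $F$ has no zeros, $\xi\mapsto\log(F(s+\xi)/F(s))$ is holomorphic for $|\xi|<\sigma$. By the Borel--Carath\'eodory inequality its $n$th derivative at $0$ is $O(\sigma^{-n}\log M(s))$ for $1\le n\le c$. Hence $\sigma^j|F^{(j)}(s)/F(s)|\ll(1+\log M(s))^j\ll M(s)^{1/2}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:half}
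\sigma^{2j}I_\sigma(y^j)\ll E(\sigma)^{1/2}\qquad(1\le j\le c).
\end{equation}

In the other direction, $M(s)^2$ is at most four times the mean of $|F(s+\xi)/F(s)|^2$ over the disc $|\xi|\le\sigma/2$, by subharmonicity. Therefore
\begin{equation}\label{eq:back}
E(\sigma)\ll1+\sup_{|\xi|\le\sigma/2}I_\sigma(e^{-\xi y}).
\end{equation}
Let $\phi(y)=e^{-\xi y}$ with $|\xi|\le\sigma/2$. The trivial bound $|S_\phi(x)|\le ce^{\sigma x/2}$ shows that
\begin{equation}\label{eq:apriori}
E(\sigma)\ll1+1/(\sigma h),
\end{equation}
and that the range $0\le x<h$ contributes $O(1)$ to $I_\sigma(\phi)$. For $x\ge h$, Lemma~\ref{lem:powersums} with $X=x+1/\sigma$ gives
\begin{equation*}
|\Delta_hS_\phi(x)|\ll e^{3\sigma x/4}\sum_{j=1}^c\sigma^j|\Delta_hS_j(x)|.
\end{equation*}
Thus $I_\sigma(\phi)\ll1+\sum_j\sigma^{2j}I_{\sigma/4}(y^j)$. Combining this with \eqref{eq:back} and \eqref{eq:half}, we find a constant $C=C(c)\ge1$ such that $E(\sigma)\le CE(\sigma/4)^{1/2}$ for all $\sigma>0$.

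Iteration gives $E(\sigma)\le C^2E(4^{-n}\sigma)^{2^{-n}}$. By \eqref{eq:apriori} the last factor tends to $1$ as $n\to\infty$, so $E(\sigma)\le C^2$. The claim follows from \eqref{eq:half} with $\sigma=1/X$.
\end{proof}

\begin{lemma}\label{lem:null}
We have $\mu([0,x])\gg x^{1/d}$ for $x>0$, and $\supp\mu$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
As $F$ is decreasing on $(0,\infty)$, \eqref{eq:functional} gives $F(\sigma)\asymp\sigma^{-1/d}$. We also have $F(\sigma)\le\mu([0,x])+e^{-\sigma x/2}F(\sigma/2)$. Taking $\sigma x$ to be a large constant proves the first claim. Since $\mu([0,h])\,\nu([z,z+h])\le2ch$, it follows that
\begin{equation}\label{eq:frostman}
\nu([z,z+h])\ll h^{1-1/d}.
\end{equation}
In particular $\nu$ has no atoms. Let $\nu_1$ be its restriction to $[0,1]$, which is non-zero.

Consider a bounded, compactly supported Borel function $u$ with $\|\Delta_hu\|_2^2\ll h$, and put $\Lambda u(y)=\int u(y+z)\,d\nu_1(z)$. We claim that there is one continuous function which agrees with $\Lambda u$ both Lebesgue almost everywhere and $\mu$-almost everywhere. Taking $h=1/T$ and using Plancherel's theorem and \eqref{eq:frostman}, we get
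\begin{equation*}
\int_{T\le|t|\le2T}|\widehat u|^2\,dt\ll T^{-1},\qquad\int_{|t|\le2T}|\widehat{\nu_1}|^2\,dt\ll\big\|\nu_1*T\mathbf 1_{[0,1/T]}\big\|_2^2\ll T^{1/d}.
\end{equation*}
Since $d\ge2$, summing over dyadic $T$ shows that $|\widehat u\,\widehat{\nu_1}|$ is integrable. If $u_n$ are standard mollifications of $u$, the functions $\Lambda u_n$ therefore converge uniformly to a continuous function. Also $u_n\to u$ boundedly outside a Lebesgue null set. The convolutions of $\nu_1$ with Lebesgue measure and with $\mu$ are both absolutely continuous, so $\Lambda u_n\to\Lambda u$ almost everywhere for both measures. This proves the claim.

Fix $X>0$, and define
\begin{equation*}
\Pi(y,x)=\prod_{\ell=1}^c\big(y-W_\ell(x)\big)^2,\qquad\Theta(y)=\int\Pi(y,y+z)\,d\nu_1(z)\quad(0\le y<X).
\end{equation*}
The coefficients of $\Pi$ as a polynomial in $y$ are polynomials in $S_1(x),\dots,S_c(x)$. By Proposition~\ref{prop:variation}, the claim applies to their restrictions to $[0,X+1]$. So there is a continuous function $\Theta^*$ that agrees with $\Theta$ almost everywhere for both measures.

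By \eqref{eq:factor} with $\Psi=\Pi$, the function $\Theta$ vanishes $\mu$-almost everywhere. Hence $\Theta^*$ vanishes on all of $\supp\mu\cap[0,X)$. On the other hand, for fixed $x$ we have $\Pi(x-z,x)=0$ for only finitely many $z$, and $\nu$ has no atoms. By Fubini's theorem, $\Theta(y)>0$ for Lebesgue almost every $y$, and the same then holds for $\Theta^*$. So $\supp\mu\cap[0,X)$ is a null set.
\end{proof}

Let $\mY=(0,\infty)\setminus\supp\mu$. This set contains arbitrarily small numbers. For $y,y_1,\dots,y_d\in\mY$ define the entire functions
\begin{equation*}
G_y(s)=\int_{[0,y]}e^{-sx}\,d\mu(x),\qquad P_{y_1,\dots,y_d}(s)=\frac s\gamma\prod_{i=1}^dG_{y_i}(k_is).
\end{equation*}
By a \emph{Dirichlet series} we mean a series $\sum_ja_je^{-x_js}$ that converges absolutely in $\HH$, where $x_j\ge0$ and each bounded interval contains only finitely many $x_j$.

\begin{lemma}\label{lem:exppoly}
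Each quotient $G_y/F$ is a Dirichlet series with rational coefficients. Each $P_{y_1,\dots,y_d}$ lies in $\mR$, has width at most $\sum_ik_iy_i$, and has a simple zero at $0$.
\end{lemma}

\begin{proof}
Choose a smooth, compactly supported $\phi$ that agrees with $\mathbf 1_{[0,y]}$ on $\supp\mu$. By \eqref{eq:factor} we have $W_\ell(x)\in\supp\mu$ for almost all $x$, so $S_\phi$ is integer-valued almost everywhere. Lemma~\ref{lem:powersums} and Proposition~\ref{prop:variation} now give, for $X\ge1$ and all $h>0$,
\begin{equation*}
\frac1h\int_0^X|\Delta_hS_\phi|\,dx\le\frac1h\int_0^X|\Delta_hS_\phi|^2\,dx\ll_{c,\phi}X^{4c}.
\end{equation*}
So $S_\phi$ agrees almost everywhere with an integer-valued step function whose total variation on $[0,X)$ is $O(X^{4c})$. By \eqref{eq:transform}, $cG_y/F$ is the Dirichlet series whose coefficients are the jumps of this function.

By \eqref{eq:functional}, $P_{y_1,\dots,y_d}(s)=\prod_i(G_{y_i}/F)(k_is)$ is also a Dirichlet series with rational coefficients. By its definition, it is the Laplace transform of a distribution supported in $[0,\sum_ik_iy_i]$. All its exponents therefore lie in this interval, and there are finitely many of them. The zero at $0$ is simple because $G_{y_i}(0)>0$.
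\end{proof}

\section{Recurrence relations}\label{sec:rec}

Let $\mP$ be a finite non-empty set of primes containing all prime factors of $k_1\cdots k_d$. We write $b_i\in\NN_0^\mP$ for the vector of exponents in the factorization of $k_i$. We order $\ZZ^\mP$ coordinatewise and put $\lambda(v)=\sum_pv_p\log p$. The aim of this section is the following statement.

\begin{proposition}\label{prop:recurrence}
For some such $\mP$ there is a bounded function $\eps:\ZZ^\mP\to\ZZ$, supported in $\NN_0^\mP$, with the following properties.
\begin{itemize}
\item[{\rm(R1)}] The function $v\mapsto\eps(v+b_1)+\dots+\eps(v+b_d)$ has finite support, and its values sum to $1$.
\item[{\rm(R2)}] We have $\sum_{u\le v}\eps(u)\ge0$ for all $v$.
\item[{\rm(R3)}] The number of $v\in\supp\eps$ with $H\le\lambda(v)\le H+1$ is bounded uniformly in $H\in\RR$.
\end{itemize}
\end{proposition}

We first remove the non-cyclotomic factors from the exponential polynomials of Lemma~\ref{lem:exppoly}.

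\begin{lemma}\label{lem:gcd}
There are $y\in\mY$ and an entire function $G$ with $G(0)\ne0$ and $G_y/G\in\mR$ such that, up to a unit of $\mR$,
\begin{equation}\label{eq:cyclotomic}
\frac s\gamma\,G(k_1s)\cdots G(k_ds)=\prod_{q>0}(1-e^{-s/q})^{\beta(q)}.
\end{equation}
Here $\beta$ is integer-valued and finitely supported, and $\sum_q\beta(q)=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exppoly}, all ratios $G_y/G_{y'}$ lie in the fraction field of $\mR$. For a finite non-empty set $Y\subset\mY$ we can therefore write $G_y=U_yG_Y$ for $y\in Y$, where $G_Y$ is meromorphic and the $U_y\in\mR$ have greatest common divisor $1$. If $Y\subseteq Y'$, then $U_yG_Y/G_{Y'}\in\mR$ for all $y\in Y$, and so
\begin{equation}\label{eq:nested}
G_Y/G_{Y'}\in\mR.
\end{equation}

Put $R_Y(s)=(s/\gamma)\prod_iG_Y(k_is)$, so that $P_{y_1,\dots,y_d}=R_Y\prod_iU_{y_i}(k_is)$ for all $y_1,\dots,y_d\in Y$. Work in a ring $\QQ[\Gamma]$ containing these finitely many $P_{y_1,\dots,y_d}$ and $U_y(k_is)$. Given a prime element of this ring, we can choose each $y_i$ so that it does not divide $U_{y_i}(k_is)$. Hence $R_Y\in\mR$, and $R_Y$ divides $P_{y,\dots,y}$ for every $y\in Y$.

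The order of $R_Y$ at $0$ is thus $0$ or $1$, and it equals $1+d\operatorname{ord}_0G_Y$. As $d\ge2$, we get $\operatorname{ord}_0G_Y=0$ and $\operatorname{ord}_0R_Y=1$.

Next, suppose that $s_0$ has least modulus among the zeros and poles of $G_Y$. Then $R_Y$ has non-zero order at $s_0/k_d$, so $P_{y,\dots,y}(s_0/k_d)=0$ for $y\in Y$. But $G_y(s)$ has positive real part for $|s|<1/y$. Hence $|s_0|\ge1/\min Y$. Adjoining arbitrarily small elements to $Y$ and using \eqref{eq:nested}, we see that every $G_Y$ is entire.

Finally, fix $y\in\mY$ and take $Y=\{y,y'\}$. Then $R_Y$ divides $P_{y,\dots,y}$ and has width at most $y'\sum_ik_i$. For small $y'$, Lemma~\ref{lem:ritt} shows that $G=G_Y$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recurrence}]
Take $G$ and $\beta$ from Lemma~\ref{lem:gcd}. Choose $\mP$ and positive numbers $q_1,\dots,q_m$ with pairwise irrational ratios such that $\supp\beta\subset\bigcup_jq_j\mS$. Here $\mS$ is the set of positive integers all of whose prime factors lie in $\mP$. For $q,t>0$ write $q\mid t$ if $t/q\in\NN$, and let $Z(t)\ge0$ be the order of $G$ at $2\pi\ii t$. By \eqref{eq:cyclotomic},
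\begin{equation}\label{eq:orders}
\sum_{i=1}^dZ(k_it)=\sum_{q\mid t}\beta(q).
\end{equation}
So $Z$ is bounded and supported in $\bigcup_jq_j\NN$. M\"obius inversion gives an integer-valued function $\eps$, supported in the same set, with
\begin{equation}\label{eq:recurrence}
Z(t)=\sum_{q\mid t}\eps(q)\qquad\text{and}\qquad\sum_{i=1}^d\eps(k_iq)=\beta(q).
\end{equation}

Let $\langle\mP\rangle$ be the multiplicative group generated by $\mP$. If $q$ were the least element of $\supp\eps$ outside $\bigcup_jq_j\langle\mP\rangle$, the second relation at $q/k_d$ would give $\eps(q)=0$. Hence $\supp\eps\subset\bigcup_jq_j\mS$. For $q$ in this set the inversion formula for $\eps(q)$ has at most $2^{|\mP|}$ non-zero terms. So $\eps$ is bounded, and $\sum_q|\eps(q)|/q<\infty$.

Taking $t$ in \eqref{eq:orders} to be a highly divisible multiple of $q_j$ shows that $\sum_{q\in q_j\mS}\beta(q)\ge0$. These integers add up to $1$, so we may assume that the one with $j=1$ equals $1$. By \eqref{eq:recurrence}, the function $v\mapsto\eps(q_1\prod_pp^{v_p})$ satisfies (R1) and (R2).

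For (R3) we compute $S_1$ near the origin. The series
\begin{equation*}
\Omega(s)=\sum_q\eps(q)\log\frac{1-e^{-s/q}}{s/q}
\end{equation*}
defines a holomorphic function in a neighbourhood of $[0,\infty)$. By \eqref{eq:cyclotomic} and \eqref{eq:recurrence}, the function $\sum_i(\log G-\Omega)(k_is)$ is affine near $0$. Comparing Taylor coefficients and using $\sum_ik_i^n\ne0$, we see that $\log G-\Omega$ is affine. The Laplace transform of $\{qx\}/q$, where $\{\cdot\}$ denotes the fractional part, is $s^{-2}-(qs(e^{s/q}-1))^{-1}$. It follows that on the positive axis $-G'/(sG)$ is the Laplace transform of a constant plus
\begin{equation*}
B(x)=\sum_q\frac{\eps(q)}q\{qx\}.
\end{equation*}

By \eqref{eq:transform}, $-F'/(sF)$ is the Laplace transform of $S_1/c$. Moreover $F/G$ is the quotient of the element $G_y/G$ of $\mR$ by the Dirichlet series $G_y/F$. So for some $x_0>0$ the difference $F'/F-G'/G$ equals a constant plus $O(e^{-x_0\sigma})$ as $\sigma\to+\infty$. Therefore $S_1/c-B$ is almost everywhere constant on $(0,x_0)$.

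The series for $B$ converges uniformly. Hence $B$ has one-sided limits everywhere, and its jump at $x>0$ is $-J(x)$, where $J(x)=\sum_{qx\in\NN}\eps(q)/q$. Letting $h\to0$ in Proposition~\ref{prop:variation} gives
\begin{equation*}
\sum_{0<x<X}J(x)^2\ll X^2\qquad(0<X\le x_0).
\end{equation*}
For $q\in q_1\mS$ we have $J(1/q)=\sum_{n\in\mS}\eps(nq)/(nq)$. By inclusion--exclusion, $\eps(q)/q$ is a signed sum of the values $J(1/(nq))$ over the finitely many squarefree $n\in\mS$. Thus
\begin{equation*}
\sum_{q\in q_1\mS,\ q>Q}\frac{\eps(q)^2}{q^2}\ll Q^{-2}\qquad(Q\ge1/x_0).
\end{equation*}
Since $\eps$ is integer-valued, it is non-zero at only $O(1)$ points of $q_1\mS\cap(Q,2Q]$. This proves (R3).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:several}}\label{sec:proof}

Let $\eps:\ZZ^\mP\to\ZZ$ be as in Proposition~\ref{prop:recurrence}. Laurent polynomials act on functions on $\ZZ^\mP$ by $(X^uf)(v)=f(v+u)$. Put $K=\sum_iX^{b_i}$, and call a function \emph{finite} if its support is finite. Then $K\eps$ is finite by (R1).

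We first show that $\eps$ lives near finitely many rays. The opening step is the dilation argument of Kari and Szabados~\cite{KariSz}, which is related to a theorem of Tijdeman~\cite{Tijdeman} on tilings.

\begin{lemma}\label{lem:rays}
There is a finite set $\mW\subset\NN_0^\mP$ of primitive vectors and a decomposition $\eps=\eps_0+\sum_{w\in\mW}\eps_w$ into integer-valued functions supported in $\NN_0^\mP$, such that $\eps_0$ and all $K\eps_w$ are finite. Each $\eps_w$ is supported on finitely many lines parallel to $w$ and is eventually periodic along each of them.
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be the ideal of those Laurent polynomials $Q$ over $\QQ$ for which $Q\eps$ is finite, and put $K_n=\sum_iX^{nb_i}$. Suppose that $K_n\in\mathfrak a$ and that $p>d\max|\eps|$ is prime. Since $K_{np}\equiv K_n^p\pmod p$, the values of $K_{np}\eps$ outside a finite set are divisible by $p$, and hence zero. So $K_{np}\in\mathfrak a$.

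With $M=(d\max|\eps|)!$ it follows that $K_{1+jM}\in\mathfrak a$ for all $j\ge0$. Hence $\sum_iX^{b_i}f(X^{Mb_i})\in\mathfrak a$ for every polynomial $f$ whose coefficients are Laurent polynomials. Choosing $f(Y)=\prod_{i:\,b_i\ne b_1}(Y-X^{Mb_i})$ gives
\begin{equation*}
\prod_{i:\,b_i\ne b_1}\big(X^{M(b_i-b_1)}-1\big)\in\mathfrak a.
\end{equation*}
If this product is empty, then $\eps$ is finite and we are done. Otherwise group its factors by direction and write it as $\prod_{w\in\mW}D_w$. Here $\mW$ is for now a set of pairwise non-parallel primitive vectors in $\ZZ^\mP$, and $D_w$ is a product of binomials $X^u-1$ with $u$ a non-zero multiple of $w$. On a line or half-line parallel to $w$, a solution of $D_wf=0$ is a quasi-polynomial. It is thus periodic if it is bounded, and zero if it vanishes on a half-line.

Each function $\big(\prod_{w'\ne w}D_{w'}\big)\eps$ is supported in a translate of $\NN_0^\mP$, so it vanishes on half of every line. It is annihilated by $D_w$ outside a finite set, and is therefore supported on finitely many lines parallel to $w$.

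Suppose that there are points $v_n\in\supp\eps$ whose distance from $\bigcup_w\RR w$ tends to infinity. A subsequence of $X^{v_n}\eps$ converges pointwise to a bounded function $\eps^*\ne0$. This limit satisfies (R3), and it is annihilated by the product of any $|\mW|-1$ of the $D_w$. Now a bounded function annihilated by two different $D_w$ has two independent periods. If it also satisfies (R3) it must vanish, because a lattice of rank two contains infinitely many vectors $u$ with $|\lambda(u)|\le1$. Boundedness and (R3) are preserved by the action of Laurent polynomials. By descending induction on $j$, any $j\le|\mW|-1$ of the $D_w$ therefore have a product that annihilates $\eps^*$. For $j=0$ this says $\eps^*=0$, a contradiction.

So $\supp\eps$ lies in tubes of some fixed radius around the lines $\RR w$. Let $\eps_0$ be the restriction of $\eps$ to a large ball, and let $\eps_w$ be its restriction to the part of the tube around $\RR w$ outside this ball. The tubes move apart at infinity, so $Q\eps_w$ is finite for every $Q\in\mathfrak a$. This applies to $K$ and to $\prod_{w'}D_{w'}$.

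Let $f$ be supported on finitely many lines parallel to $w$, and let $u$ not be parallel to $w$. If $(X^u-1)f$ is finite, then so is $(X^{nu}-1)f$. For large $n$ the supports of $X^{nu}f$ and $f$ are disjoint, so $f$ is finite. Removing factors in this way, we find that $D_w\eps_w$ is finite. Hence $\eps_w$ is eventually periodic along its lines.

Finally, if neither $w$ nor $-w$ lies in $\NN_0^\mP$, then $\eps_w$ is finite and we absorb it in $\eps_0$. We choose the signs of the remaining vectors so that they lie in $\NN_0^\mP$.
\end{proof}

\begin{lemma}\label{lem:tiling}
If a function $\eps$ as in Proposition~\ref{prop:recurrence} exists, then $(1,k_2/k_1,\dots,k_d/k_1)$ is of tiling type.
\end{lemma}

\begin{proof}
We first attach a rational number $\theta_w$ to each $w\in\mW$. Lines parallel to $w$ are the elements of the free abelian group $\ZZ^\mP/\ZZ w$. Let $\overline K$ be the image of $K$ in its group ring, and let $g_w$ be the greatest common divisor of the coefficients of $\overline K$. The eventual mean values of $\eps_w$ along lines form a finite function annihilated by $\overline K\ne0$. As the group ring is a domain, these means vanish.

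The partial sums $\sum_{j\ge0}\eps_w(v-jw)$ are therefore eventually periodic along each line $\ell$, with some mean $\theta(\ell)\in\QQ$. Applying $K$ to them gives the partial sums of the finite function $K\eps_w$, which are eventually constant integers. So $\overline K\theta$ is integer-valued, and by Gauss's lemma so is $g_w\theta$. With $\theta_w=\sum_\ell\theta(\ell)$ we obtain
\begin{equation}\label{eq:gauss}
g_w\theta_w\in\ZZ.
\end{equation}

Next we study $Z(v)=\sum_{u\le v}\eps(u)$ far from the origin. Call $\omega\in(0,\infty)^\mP$ \emph{generic} if, for each $w\in\mW$, the maximum of $w_p/\omega_p$ is attained at a single prime $p=p(w)$. Generic vectors are dense. Fix one, and let $v$ lie within bounded distance of $n\omega$, with $n$ large. For $u\in\supp\eps_w$, the condition $u\le v$ is then equivalent to $u_{p(w)}\le v_{p(w)}$. The sum of $\eps_w(u)$ over these $u$ is an eventually periodic function of $v_{p(w)}$ with mean $\theta_w$. Thus on arbitrarily large boxes, all of whose coordinates are large, $Z$ agrees with a function
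\begin{equation*}
Z^*(v)=c_0+\sum_{p\in\mP}f_p(v_p),
\end{equation*}
where $c_0\in\ZZ$ and $f_p:\ZZ\to\ZZ$ is periodic with mean $\sum_{w:\,p(w)=p}\theta_w$.

On these boxes $KZ=1$ by (R1) and $Z\ge0$ by (R2). By periodicity, $KZ^*=1$ and $Z^*\ge0$ everywhere. So $Z^*$ takes only the values $0$ and $1$ and has mean $1/d$. Two non-constant functions $f_p$ would give at least three values, so exactly one is non-constant. For every generic $\omega$ we conclude that
\begin{equation}\label{eq:means}
\sum_{w:\,p(w)=p}\theta_w\ \text{ lies in }\tfrac1d+\ZZ\text{ for one }p\in\mP\text{ and in }\ZZ\text{ for all others.}
\end{equation}

In particular, the set $\mW'=\{w\in\mW:\theta_w\notin\ZZ\}$ is non-empty. We now choose $\omega$ so as to isolate one of its elements. Fix $p$ such that $w_p>0$ for some $w\in\mW'$. Among these $w$, choose one for which $w/w_p$ is minimal in the coordinatewise order. Take a generic $\omega$ with $\omega_p=1$ and with $\omega_{p'}$ slightly larger than $w_{p'}/w_p$ for each $p'\ne p$. Then $p(w)=p$. If $w'\in\mW'$ also has $p(w')=p$, then $w'_p>0$ and $w'/w'_p\le\omega$. When $\omega$ is close enough to $w/w_p$, this implies $w'/w'_p\le w/w_p$, and so $w'=w$.

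Now \eqref{eq:means} gives $\theta_w\in\frac1d+\ZZ$, and \eqref{eq:gauss} gives $d\mid g_w$. The coefficients of $\overline K$ are non-negative and sum to $d$, so $\overline K$ has a single term. This means that $b_i=b_1+j_iw$ with $j_i\in\ZZ$. Equivalently, $k_i=k_1k^{j_i}$ with $k=\prod_pp^{w_p}\ge2$ and $0=j_1\le\dots\le j_d$.

Finally, let $T=\{n\in\ZZ:Z^*(b_1-nw)=1\}$. The identity $(KZ^*)(-nw)=1$ says that for every $n\in\ZZ$ there is exactly one index $i$ with $n-j_i\in T$. So the $j_i$ are distinct and tile $\ZZ$.
\end{proof}

\paragraph{Proof of the lower bounds.}
We treat both theorems together, writing $r=r_{\mA}$ and $g\equiv c$ in the case of Theorem~\ref{thm:main}. The bounds are trivial unless $g$ takes values in $\NN_0$. In Theorem~\ref{thm:main} we may also assume that $\gcd(k_1,\dots,k_d)=1$, since $r_{\mA}$ vanishes outside the multiples of this number.

Suppose that the bound fails. Then along a sequence $M\to\infty$ we have $\sum_{n\le M}(r(n)-g(n))^2\le\delta_MM$ with $\delta_M\to0$. In Theorem~\ref{thm:main} the set $\mA$ may depend on $M$. We may assume that $\delta_M\ge1/M$, and we put $N=\lceil\delta_M^{1/2}M\rceil$. Then $N\to\infty$, $M/N\to\infty$ and $\delta_MM/N\to0$.

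For Theorem~\ref{thm:main} let every $\mB_i$ be $\mA\cap[0,M/\sum_jk_j]$. For Theorem~\ref{thm:several} let $\mB_i$ consist of the first $m$ elements of $\mA_i$, where $m$ is maximal with $\sum_ik_ia_{i,m}\le M$. In both cases the representation function $r_N$ of these sets satisfies $0\le r_N\le r$, vanishes beyond $M$, and equals $r$ on $[0,\alpha M]$ for some fixed $\alpha>0$. Hence
\begin{equation*}
\frac1N\sum_{n\ge0}\big(r_N(n)-g(n)\big)^2e^{-\sigma n/N}\le\frac{\delta_MM}N+O_{g,\sigma}\big(e^{-\sigma\alpha M/N}\big),
\end{equation*}
which gives \eqref{eq:hypa}. Condition \eqref{eq:hypb} is trivial in the first case. In the second it holds because $(1+\eta)a_{i,m}\ge a_{j,m}$ for all but finitely many $m$.

Propositions~\ref{prop:limit} and~\ref{prop:recurrence} and Lemma~\ref{lem:tiling} now show that $(1,k_2/k_1,\dots,k_d/k_1)$ is of tiling type. This proves Theorem~\ref{thm:several}. If the $k_i$ have no common factor it also forces $k_1=1$, which proves \eqref{eq:main}. \qed

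\paragraph{Proof of the converse.}
We adapt the digit constructions of~\cite{Moser,KS}. Let $k_i=k^{j_i}$ be of tiling type, and let the translates of $\{j_1,\dots,j_d\}$ by the elements of $T$ partition $\ZZ$. Put $T'=(T\cap\NN_0)\cup\{0,\dots,j_d\}$, and let $m(n)$ be the number of indices $i$ with $n-j_i\in T'$. Then $m(n)\ge1$ for all $n\ge0$, and $m(n)=1$ for $n>2j_d$. Let $\mA$ be the infinite set of non-negative integers whose non-zero digits in base $k$ all occupy positions in $T'$. Then
\begin{equation*}
\sum_{n\ge0}r_{\mA}(n)z^n=\prod_{n\ge0}\big(1+z^{k^n}+\dots+z^{(k-1)k^n}\big)^{m(n)}=\frac{P(z)}{1-z}
\end{equation*}
for a polynomial $P$ with $P(1)>0$. So $r_{\mA}(n)=P(1)$ for all large $n$, and Theorem~\ref{thm:main} is proved. \qed

\section{Concluding Remarks}

For a form that is not of tiling type, Theorem~\ref{thm:main} shows that a bounded representation function differs from each positive constant on a set of positive lower density. Boundedness cannot simply be dropped here. If $\mB$ is the set of non-negative integers with digits $0$ and $1$ in base $4$, then $\mA=\mB\cup\{2b:b\in\mB\}$ has $r_{\mA}(n)=2$ for the form $(1,1)$ outside a set of density zero. We do not know whether the square in \eqref{eq:main} can be replaced by an absolute value. Since the proof uses compactness, it also gives no explicit value of $\delta$.

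The convolution factors of Lebesgue measure on a bounded interval are known to come from digit expansions; see Lewis~\cite{Lewis} and Gabardo and Lai~\cite{GL}. It would be interesting to have such a description for all factors of finite multiplicity on the half-line, without assuming \eqref{eq:functional}.

Our argument does not address the first Erd\H{o}s--Fuchs theorem, because a small error in the summatory function does not yield \eqref{eq:diagonal}. We expect at least the following.

\begin{conjecture}
If $\sum_{n\le N}r_{\mA}(n)=cN+O(1)$ for some $\mA\subseteq\NN_0$ and $c>0$, then $(1,k_2/k_1,\dots,k_d/k_1)$ is of tiling type.
\end{conjecture}

\end{document}
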